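\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TC}{\mathrm{TC}^{(d)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Asymptotic Counting of $d$-combining Tree-Child Networks: Complete Expansions and Arbitrary Numbers of Reticulation Nodes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
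\maketitle

\begin{abstract}
For $d\geq3$, the number of $d$-combining tree-child networks with $n$ leaves was known only up to a bounded factor. We prove an asymptotic expansion to all orders. In contrast to the recently solved case $d=2$, it involves a second scale besides $n^{-1/3}$, and it reduces to a series in $n^{-1/3}$ only for $d=5$ and $d=11$. For every $d\geq2$, we also find the first-order asymptotics of the number of networks with $n$ leaves and $k$ reticulation nodes over the whole range of $k$. This is new for $d=2$ as well, where our formula is explicit in terms of the Airy function.
\end{abstract}

\section{Introduction and Results}

Hybridization, recombination and horizontal gene transfer produce histories in which lineages merge as well as split. Such histories are modeled by phylogenetic networks, and tree-child networks are among their most studied subclasses. We count the tree-child networks in which every merging involves $d$ lineages, where $d\geq2$ is fixed.

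\begin{df}[$d$-combining tree-child network]
Consider a simple directed acyclic graph whose nodes have the following pairs of in- and out-degrees: $(0,1)$ for a single root, $(1,0)$ for $n$ leaves labeled by $1,\ldots,n$, $(1,2)$ for tree nodes, and $(d,1)$ for reticulation nodes. It is a $d$-combining tree-child network if each node other than a leaf has a child that is a tree node or a leaf.
\end{df}

Let $\TC_{n,k}$ count these networks with $n$ leaves and $k$ reticulation nodes, where $0\leq k\leq n-1$, and let $\TC_n=\sum_k\TC_{n,k}$. Write $a_1>a_2>\cdots$ for the zeros of the Airy function $\Ai$, and set
\[
\kappa=\frac{d-1}{d+1},\qquad \gamma=\frac{4(d+1)^{d-1}}{(d-1)!},\qquad
G_n=(n!)^d\,\gamma^n\,e^{3a_1\kappa^{2/3}n^{1/3}}\,n^{-\frac{d(3d-1)}{2(d+1)}}.
\]
Chang, Fuchs, Liu, Wallner and Yu \cite[Theorem~1.8]{CFLWY} proved that
\begin{equation}\label{theta}
\TC_n=\Theta(G_n).
\end{equation}
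The case $d=2$ is due to Fuchs, Yu and Zhang \cite{FYZ}. Both proofs use the method of Elvey Price, Fang and Wallner \cite{EFW}, which cannot decide whether $\TC_n/G_n$ converges.

There has been much recent progress for $d=2$. Maci\'a and Stufler \cite{MS} obtained the constant in \eqref{theta} and a complete expansion in powers of $n^{-1/3}$. Independently, Pons Viver \cite{PV} obtained the constant and three correction terms. The first-order asymptotics of $\mathrm{TC}^{(2)}_{n,k}$ is known for $k=o(\sqrt n)$ by \cite{YZ}, for $k=\cO(\sqrt n)$ by \cite{PV}, and for $k$ close to $n$ by \cite{CFLWY,MS,PV}. The papers \cite{MS,PV} make use of the Pons--Batle identity \cite{PB}, proved in \cite{LLLLX} and again in \cite{YZ2}, which is specific to $d=2$. For $d\geq3$, we know of no result beyond \eqref{theta}, the relation $\TC_n\sim\TC_{n,n-1}$, and the asymptotics for fixed $k$, all from \cite{CFLWY}.

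Our first result sharpens \eqref{theta} to all orders in all remaining cases. Set
\[
\omega_n=\frac{\log n}{n}\quad\text{if } d=3,\qquad\qquad \omega_n=n^{-(d-1)^2/(d+1)}\quad\text{if } d\geq4.
\]

\begin{thm}\label{Th-1}
Let $d\geq3$. There are constants $C_d>0$ and $e_{r,i}$ such that, for every integer $M\geq1$,
\[
\TC_n=C_d\,G_n\Bigg(\sum_{0\leq r,i\leq 3M}e_{r,i}\,n^{-r/3}\omega_n^i+\cO(n^{-M})\Bigg).
\]
Here $e_{0,0}=1$, $e_{1,0}=a_1^2(8-27\kappa^2)/(90\kappa^{2/3})$ and $e_{0,1}>0$, with $e_{0,1}=1/16$ for $d=3$.
\end{thm}

The number $3(d-1)^2/(d+1)$ is an integer exactly when $d+1$ divides $12$. Together with \cite{MS} for $d=2$, this gives the following consequence.

\begin{cor}
The ratio $\TC_n/G_n$ has a complete asymptotic expansion in powers of $n^{-1/3}$ if and only if $d\in\{2,5,11\}$.
\end{cor}

Our second result treats all values of $k$. The formulas are simpler for $n+1$ leaves, and throughout the paper we write
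\[
j=n-k,\qquad N=2n+(d-1)k.
\]
With $\mathbf e$ denoting the standard Brownian excursion, let
\[
\cM(y)=\E\exp\Big(-\frac{(d-1)y}{\sqrt2}\int_0^1s^{d-2}\,\mathbf e(s)\,ds\Big).
\]

\begin{thm}\label{Th-2}
Let $d\geq2$. There is a continuous function $K:[0,\infty)\to(0,\infty)$, depending only on $d$, such that the following holds as $n\to\infty$.
\begin{itemize}
\item[(i)] If $k=\cO(\sqrt n)$, then
\[
\TC_{n+1,k}\sim(2n-1)!!\,\frac{(2n)^{dk}}{(d!)^k\,k!}\exp\Big(\frac{d(d^2-3d+1)}{2(2d-1)}\cdot\frac{k^2}{n}\Big)\cM\Big(\frac{dk}{\sqrt n}\Big).
\]
\item[(ii)] If $k/\sqrt n\to\infty$ and $j\to\infty$, then
\[
\TC_{n+1,k}\sim\frac{(n+1)!\,N!}{2^j\,((d-1)!)^k}\cdot\frac{K(c)\,e^{2n+a_1A}}{\pi\,c^jT^N}\sqrt{\frac{(d-1)T^{d-1}}{2nNV}}.
\]
Here $(c,T)$ is the unique positive solution of
\begin{equation}\label{saddle}
\int_0^T\sqrt{c+u^{d-1}}\,du=n,\qquad\int_0^T\frac{c\,du}{\sqrt{c+u^{d-1}}}=j,
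\end{equation}
and
\[
A=\Big(\frac{d-1}{2}\Big)^{2/3}\int_0^T\frac{u^{2(d-2)/3}\,du}{\sqrt{c+u^{d-1}}},\qquad
V=\frac{N}{2(d-1)}\Big(\frac{T^{d-1}}{c+T^{d-1}}-\frac kn\Big).
\]
\item[(iii)] If $j$ is fixed, then
\[
\frac{\TC_{n+1,n-j}}{C_d\,G_{n+1}}\sim
\begin{cases}
1/(2^j\,j!),&d=2;\\
\omega_n^j/(16^j\,j!),&d=3;\\
D_{d,j}\,\omega_n^j,&d\geq4,
\end{cases}
\]
where $D_{d,0}=1$, all $D_{d,j}$ are positive, and
\begin{equation}\label{Cd}
C_d=\frac{K(0)\sqrt{2(d-1)}}{\gamma\,(2\pi)^{(d-1)/2}}\Big(\frac{d+1}{2}\Big)^{\kappa}.
\end{equation}
\end{itemize}
Moreover, $K(c)\sim K_\infty c^{-(7d+1)/(8d-4)}$ as $c\to\infty$, with $K_\infty>0$. For $d=2$,
\begin{equation}\label{K2}
K(c)=2^{2/3}\sqrt\pi\;\frac{\Ai(a_1+4^{1/3}c)}{c}\,\exp\Big(\tfrac43c^{3/2}+2^{1/3}a_1c^{1/2}\Big).
\end{equation}
\end{thm}

Every sequence $k=k_n$ has a subsequence that falls under one of the three cases, so no range is left out. For $d\geq3$, part (iii) also gives the rate in the degenerate limit law of \cite[Theorem~1.9]{CFLWY}. For instance, a random $3$-combining network has fewer than $n-1$ reticulation nodes with probability asymptotic to $(\log n)/(16n)$.

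\begin{rem}
For $d=2$, parts (i) and (iii) are the known results cited above, and part (ii) is new. It is fully explicit: if $r>1$ solves $r^2+r+1=3n/j$, then $c=(j/(2r-2))^{2/3}$, $T=c(r^2-1)$ and $A=2^{-2/3}j/c$. Also, \eqref{Cd} and \eqref{K2} give $\sqrt e\,C_2=\sqrt e\,3^{1/3}\Ai'(a_1)/6$, which agrees with the constant in \cite{MS,PV}. For $d\geq3$, the function $K$ is defined by the limit in Proposition~\ref{main-pro}, and we have no closed form for it.
\end{rem}

The paper is organized as follows. In Section~\ref{enc}, we pass from networks to walks in continuous time and prove log-concavity of their weights. In Section~\ref{gf}, we derive an estimate for the generating function of the walks that is uniform in both of its variables. The argument is of the type used for adiabatic theorems; see, e.g., \cite{AFGG}. In Section~\ref{range}, log-concavity turns this real-variable estimate into parts (i) and (ii) of Theorem~\ref{Th-2}. Part (iii) and Theorem~\ref{Th-1} are proved in Section~\ref{exp}. The Airy ansatz used there goes back to \cite{EFW}. For $d=2$, its continuation to all orders, combined with a spectral gap, is also the basis of \cite{MS}. Section~\ref{con} lists some open questions.

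Unless stated otherwise, implied constants and the positive constants $b,B$ depend only on $d$.

\section{Encoding Networks by Walks}\label{enc}

\subsection{The Generating Function}

By \cite[Definition~3.1 and Theorem~3.4]{CFLWY}, $\TC_{n+1,k}$ equals $(n+1)!\,2^{-j}$ times the number of words over an ordered alphabet of $n$ letters with the following properties.
\begin{itemize}
\item Exactly $k$ letters occur $d+1$ times, and the others occur twice.
\item The last occurrences of the letters are in alphabetical order, and so are the second-to-last occurrences.
\end{itemize}
The second property restates the prefix condition of \cite{CFLWY}. Define $p_{n,k}>0$ by
\begin{equation}\label{pnk}
\TC_{n+1,k}=\frac{(n+1)!\,N!}{2^j\,((d-1)!)^k}\,p_{n,k}.
\end{equation}

As in the density method of \cite{BMW}, we give each of the $N$ positions of a word a time in $[0,T]$. Each word then corresponds to a simplex of volume $T^N/N!$. Let $u_i<u_i'$ be the times of the last two occurrences of the $i$th letter. If this letter has $d-1$ earlier occurrences, integrating them out yields $u_i^{d-1}/(d-1)!$. Hence, with $\lambda(u)=c+u^{d-1}$ and $c\geq0$,
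\begin{equation}\label{int}
\sum_kp_{n,k}\,c^{j}T^N=\int\prod_{i=1}^n\lambda(u_i)\,du_i\,du_i',
\end{equation}
where the integral is over all increasing sequences $(u_i)$, $(u_i')$ in $[0,T]$ with $u_i<u_i'$. Set
\[
P_n(t)=\sum_kp_{n,k}t^k,\qquad\Phi(c,T)=\sum_{n,k}p_{n,k}\,c^jT^N.
\]
For $c>0$ and $t=T^{d-1}/c$, we have $\Phi(c,T)=\sum_nP_n(t)(cT^2)^n$.

A point of the domain in \eqref{int} is a walk on $\{1,2,\ldots\}$ from $1$ to $1$, which jumps up at the times $u_i$ and down at the times $u_i'$. An up-jump at time $u$ has weight $\lambda(u)$. Let $F(u,x)$ be the total weight of the walks that start from $1$ and are at $x$ at time $u$. Then $\Phi(c,T)=F(T,1)$ and
\begin{equation}\label{F}
\partial_uF(u,x)=\lambda(u)F(u,x-1)+F(u,x+1),\qquad F(u,0)=0.
\end{equation}

On $\ell^2(\{1,2,\ldots\})$, with the convention $f(0)=0$, define
\[
(Hf)(x)=2f(x)-f(x-1)-f(x+1),\qquad(Qf)(x)=xf(x),\qquad H_\eps=H+\eps Q.
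\]
We symmetrize \eqref{F} by setting
\[
\tau=\int_0^u\sqrt{\lambda},\qquad\eps=\frac{\lambda'(u)}{2\lambda(u)^{3/2}},\qquad v(\tau,x)=\lambda(u)^{-x/2}e^{-2\tau}F(u,x).
\]
Regarding $\lambda$ and $\eps$ as functions of $\tau$, we obtain
\begin{equation}\label{ode}
\partial_\tau v=-H_{\eps(\tau)}v,\qquad\text{and}\qquad\Phi(c,T)=\sqrt\lambda\,e^{2\tau}v(\tau,1)\quad\text{at }u=T.
\end{equation}
If $c>0$, then $v(0)=c^{-1/2}\delta_1$, where $\delta_1$ is the first unit vector. A walk ending at $x$ has at least $x-1$ up-jumps, so $F(u,x)\leq e^{u+I}I^{x-1}/(x-1)!$ with $I=\int_0^u\lambda$. Therefore $v(\tau)$ decays faster than exponentially in $x$, and it is $\ell^2$-continuous in $(c,\tau)\in[0,\infty)\times(0,\infty)$.

\subsection{Log-Concavity}

We use three facts from Br\"and\'en and Huh \cite[Theorems~3.10 and 2.10, Example~2.26]{BH}. The basis polynomial of a matroid is Lorentzian. The Lorentzian property is preserved by partial derivatives and by substituting linear forms with non-negative coefficients. The coefficients of a bivariate Lorentzian polynomial are log-concave. The next proof follows the use of these facts for bimatroids in \cite{RU}.

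\begin{lmm}\label{lc}
The sequences $(P_n(t))_{n\geq0}$, for fixed $t\geq0$, and $(p_{n,k})_{0\leq k\leq n}$, for fixed $n$, are log-concave.
\end{lmm}
\begin{proof}
Let $X,Y$ be disjoint copies of $\{1/m,2/m,\ldots,1\}$. Allow $u\in X$ to be matched to any larger element of $Y$, and each element of $Y$ only to itself. The subsets of $X\cup Y$ that can be matched into $Y$ form a transversal matroid. Its bases are the sets $X'\cup(Y\setminus Y')$ where $|X'|=|Y'|$ and, for each $i$, the $i$th smallest element of $X'$ is less than that of $Y'$.

In the basis polynomial, substitute $z_0+z_1u^{d-1}$ for $u\in X$ and $z_2$ for each element of $Y$. By \eqref{int}, the coefficient of $z_0^{n-k}z_1^kz_2^{m-n}$ is $m^{2n}$ times a Riemann sum for $p_{n,k}$. For the first claim, put $z_1=tz_0$. For the second, differentiate $m-n$ times in $z_2$ and put $z_2=0$. Then let $m\to\infty$.
\end{proof}

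We combine this with the following form of Bender's local limit theorem \cite{Be}.

\begin{lmm}\label{llt}
Let $Z_n$ be integer-valued random variables whose distributions are log-concave without internal zeros. Let $m_n$ be integers and $V_n\to\infty$. If $\E\,e^{s(Z_n-m_n)/\sqrt{V_n}}\to e^{s^2/2}$ for all real $s$, then $\mathbb P(Z_n=m_n)\sim(2\pi V_n)^{-1/2}$.
\end{lmm}

\subsection{The Brownian Limit}

Let $w(s)=1+ts^{d-1}$ and $\sigma(t)=\int_0^1\sqrt{w(s)}\,ds$, and define $r_n(t)$ by
\begin{equation}\label{rn}
P_n(t)=\frac{\sigma(t)^{2n}}{n!\,(n+1)!}\,r_n(t).
\end{equation}

\begin{lmm}\label{brown}
We have $0<r_n(t)\leq1$. If $n\to\infty$ and $t\sqrt n\to y<\infty$, then $r_n(t)\to\cM(y)$.
\end{lmm}
\begin{proof}
By \eqref{int}, $P_n(t)$ is the integral of $\prod_iw(u_i)$ over the domain with $T=1$. With $X(s)=\#\{i:u_i\leq s<u_i'\}$,
\[
\prod_iw(u_i)=\prod_i\sqrt{w(u_i)w(u_i')}\cdot\exp\Big(-\frac12\int_0^1X(s)\frac{w'(s)}{w(s)}\,ds\Big).
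\]
The first factor has integral $\sigma^{2n}/(n!(n+1)!)$, because there are $(2n)!/(n!(n+1)!)$ Dyck paths of length $2n$. So $r_n(t)$ is the mean of the second factor when $X$ is a uniform Dyck path whose jump times are the order statistics of $2n$ independent points with density $\sqrt w/\sigma$.

If $t\to0$, the empirical distribution function of these points tends uniformly to the identity, in probability. Thus $X/\sqrt{2n}\to\mathbf e$ in distribution by Kaigh's theorem \cite{Ka}. Since $\sqrt n\,w'/w\to(d-1)ys^{d-2}$ uniformly, the claim follows.
\end{proof}

\section{Asymptotics of the Generating Function}\label{gf}

\subsection{Preliminary Estimates}

For $\eps>0$, the operator $H_\eps$ is self-adjoint with compact resolvent. Its eigenvalues $E=E_1<E_2<\cdots$ are simple and analytic in $\eps$. Let $\psi$ be the positive unit eigenvector for $E$.

\begin{lmm}\label{spec}
For $0<\eps\leq d$,
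\[
E=-a_1\eps^{2/3}+\cO(\eps^{4/3}),\quad E_2-E_1\geq b\eps^{2/3},\quad\|\partial_\eps\psi\|=\cO(1/\eps),\quad\psi(1)=\sqrt\eps\,(1+\cO(\eps^{2/3})).
\]
\end{lmm}
\begin{proof}
By continuity, it suffices to consider small $\eps$. Up to a factor, the only square-summable solution of the recurrence for the eigenvalue $2-\eps\nu$ is the Bessel function $J_{x+\nu}(2/\eps)$. The boundary condition is $J_\nu(2/\eps)=0$. The $i$th positive zero $z_{\nu,i}$ of $J_\nu$ increases with $\nu$, so $E_i=\eps(z_{\nu,i}-\nu)$, where $z_{\nu,i}=2/\eps$. The first two claims now follow from $z_{\nu,i}=\nu-a_i(\nu/2)^{1/3}+\cO(\nu^{-1/3})$ for $i=1,2$; see \cite[\S10.21]{DLMF}.

Summation by parts gives
\[
\langle H\psi,Q\psi\rangle=\sum_{x\geq0}(x+\tfrac12)(\psi(x+1)-\psi(x))^2\geq0.
\]
Hence $\|\eps Q\psi\|\leq\|H_\eps\psi\|=E$. Differentiating the eigenvalue equation yields $\|\partial_\eps\psi\|\leq\|Q\psi\|/(E_2-E_1)=\cO(1/\eps)$.

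Finally, $\tilde\psi(x)=\psi(x+1)$ satisfies $H_\eps\tilde\psi=(E-\eps)\tilde\psi+\psi(1)\delta_1$. Taking the inner product with $\psi$, we get $\psi(1)^2=\eps\langle\psi,\tilde\psi\rangle=\eps(1-\frac12\langle\psi,H\psi\rangle)$, and $0\leq\langle\psi,H\psi\rangle\leq E$.
\end{proof}

Let $U(\tau,\tau_0)$ be the solution operator of \eqref{ode}. The operator $-H$ generates a simple random walk killed at $0$. By the Feynman--Kac formula, the entries of $U$ are positive, and they decrease when the function $\eps$ is increased. In particular, they are at most the entries of $e^{-(\tau-\tau_0)H}$. Since $\|e^{-\tau H}\delta_1\|^2=\frac2\pi\int_0^\pi e^{-4\tau(1-\cos\theta)}\sin^2\theta\,d\theta$, it follows that
\begin{equation}\label{smooth}
\|U(\tau,\tau_0)\delta_1\|+\|U(\tau,\tau_0)^{\mathsf T}\delta_1\|=\cO\big((1+\tau-\tau_0)^{-3/4}\big).
\end{equation}
The same bound holds when $\eps$ is replaced by a non-negative constant.

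Next, set
\[
q=\frac{u^{d-1}}{\lambda(u)},\qquad A(\tau)=\int_0^\tau\eps^{2/3},\qquad\tau_*=\max\big(1,c^{(d+1)/(2d-1)}\big).
\]
Note that $q$ is non-decreasing, and that $A(\tau)$ at $u=T$ is the quantity $A$ of Theorem~\ref{Th-2}.

\begin{lmm}\label{epsl}
Uniformly in $c\geq0$, we have $bq\leq\tau\eps\leq dq$, $\partial_\tau\eps=\cO(\eps/\tau)$, $A(\tau)=\cO((\tau q^2)^{1/3})$ and $A(\tau_*)=\cO(1)$. For $\tau\geq\tau_*$, we have $\eps^{2/3}\geq b\tau_*^{-1/3}\tau^{-2/3}$.
\end{lmm}
\begin{proof}
We have $\eps=(d-1)q/(2u\sqrt\lambda)$ and $\frac{2}{d+1}u\sqrt\lambda\leq\tau\leq u\sqrt\lambda$. Moreover, $u\,\partial_u\log\eps$ is bounded. This gives the first three claims. For the other two, it suffices to show that $q^2\tau_*=\Theta(1)$ at $\tau=\tau_*$.

Since $\tau\geq u\sqrt c$, we have $q\leq\min(1,\tau^{d-1}c^{-(d+1)/2})$, which gives the upper bound. The lower bound is clear if $q\geq1/2$. Otherwise $c\leq\lambda\leq2c$, so $q=\Theta(\tau^{d-1}c^{-(d+1)/2})$, and we use $\tau_*^{2d-1}\geq c^{d+1}$.
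\end{proof}

\subsection{A Uniform Estimate}

From now on, $E$ and $\psi=\psi_\tau$ are evaluated at $\eps(\tau)$.

\begin{lmm}\label{adia}
Let $c\geq0$ and $\tau_0\geq\tau_*$. There is a vector $\chi_{\tau_0}\geq0$ with $\|\chi_{\tau_0}-\psi_{\tau_0}\|=\cO((\tau_0/\tau_*)^{-1/3})$ such that, for all $f\in\ell^2$ and $\tau\geq2\tau_0$,
\[
e^{\int_{\tau_0}^\tau E}\,(U(\tau,\tau_0)f)(1)=\sqrt{\eps(\tau)}\,\Big(\langle\chi_{\tau_0},f\rangle+\cO\big((\tau/\tau_*)^{-1/3}\|f\|\big)\Big).
\]
\end{lmm}
\begin{proof}
We may assume that $f$ has finite support and $\|f\|=1$. Write $e^{\int_{\tau_0}^\tau E}U(\tau,\tau_0)f=\xi\psi+\eta$ with $\eta\perp\psi$. This vector has norm at most $1$, because $H_\eps\geq E$. With primes denoting $\partial_\tau$,
\begin{equation}\label{split}
\xi'=\langle\eta,\psi'\rangle,\qquad\eta'=-(H_\eps-E)\eta-\xi'\psi-\xi\psi',
\end{equation}
and $\|\psi'\|=\cO(1/\tau)$ by Lemmas~\ref{spec} and \ref{epsl}. In terms of $s=\tau/\tau_*$, the same lemmas give
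\begin{equation}\label{ineq}
\Big|\frac{d\xi}{ds}\Big|\leq\frac Bs\|\eta\|,\qquad\frac{d\|\eta\|}{ds}\leq-bs^{-2/3}\|\eta\|+\frac Bs|\xi|.
\end{equation}
Let $s_0=\tau_0/\tau_*$. By Gronwall's inequality,
\[
\|\eta\|\leq e^{-3b(s^{1/3}-s_0^{1/3})}+\cO(s^{-1/3}).
\]
Hence $\xi$ has a limit $\xi_\infty$, and $\xi=\xi_\infty+\cO(s^{-1/3})$ for all $s\geq s_0$. This limit is a bounded linear functional of $f$ that is non-negative for $f\geq0$. We call it $\langle\chi_{\tau_0},f\rangle$. The case $s=s_0$ gives the bound on $\chi_{\tau_0}-\psi_{\tau_0}$.

It remains to estimate the first coordinate of $\eta$. Let $h$ be a small constant multiple of $\eps(\tau)^{-2/3}$. By Lemma~\ref{epsl}, we can arrange that $h\leq\tau s^{-1/3}/4$. On $[\tau-h,\tau]$, we then have $\int E=\cO(1)$ and $\|\eta\|=\cO(s^{-1/3})$, and the last two terms in \eqref{split} have norm $\cO(1/\tau)$. Duhamel's formula on this interval and \eqref{smooth} show that the first coordinate of $\eta$ at time $\tau$ is
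\[
\cO\big(h^{-3/4}s^{-1/3}+h^{1/4}/\tau\big)=\cO\big(\sqrt\eps\,s^{-1/3}\big).
\]
Since $\psi(1)=\sqrt\eps\,(1+\cO(\tau^{-2/3}))$, the lemma follows.
\end{proof}

\begin{pro}\label{main-pro}
There is a continuous function $K:[0,\infty)\to(0,\infty)$ such that, uniformly in $c\geq0$ and $\tau\geq2\tau_*$,
\[
\Phi(c,T)=K(c)\sqrt{\lambda\eps}\;e^{2\tau+a_1A}\Big(1+\cO\big((\tau/\tau_*)^{-1/3}\big)\Big),
\]
where $\lambda,\eps,\tau,A$ are evaluated at $u=T$. With $\rho=(7d+1)/(8d-4)$, the limit $K_\infty=\lim_{c\to\infty}c^\rho K(c)$ exists and is positive. For $d=2$, it equals $2^{-1/2}$.
\end{pro}
\begin{proof}
Let $R(c,\tau)=v(\tau,1)e^{-a_1A(\tau)}/\sqrt\eps$. We have $\|v(\tau_*)\|=\cO((1+c)^{-\rho})$. For $c\leq1$, this holds by continuity. For $c\geq1$, it follows from \eqref{smooth}, since $c^{1/2}\tau_*^{3/4}=c^\rho$. Also, $\int_\tau^\infty|E+a_1\eps^{2/3}|=\cO(\tau^{-1/3})$ for $\tau\geq1$, and $A(\tau_*)=\cO(1)$. Thus Lemma~\ref{adia} with $\tau_0=\tau_*$ gives
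\begin{equation}\label{R}
R(c,\tau)=K(c)+\cO\big((1+c)^{-\rho}(\tau/\tau_*)^{-1/3}\big)
\end{equation}
for some $K(c)$. As a locally uniform limit of continuous functions, $K$ is continuous. Applying the lemma with an arbitrary $\tau_0\geq\tau_*$, and using $a_1A(\tau_0)\leq0$, we get
\begin{equation}\label{lower}
K(c)\geq b\,\langle\chi_{\tau_0},v(\tau_0)\rangle.
\end{equation}
For large $\tau_0$, the vector $\chi_{\tau_0}\geq0$ is non-zero, and all entries of $v(\tau_0)$ are positive. So $K(c)>0$. By \eqref{ode} and \eqref{R}, it remains to prove the claims on $K_\infty$.

\emph{Existence of $K_\infty$.} Fix $s_0\geq2$, let $\tau_0=s_0\tau_*$ correspond to $u=T$, and let $c\to\infty$. Then $t=T^{d-1}/c\to0$ and $t\sqrt{\tau_0}\to y:=s_0^{d-1/2}$. Uniformly for $0<\tau\leq\tau_0$,
\begin{equation}\label{eps-large}
\eps(\tau)\sim\frac{d-1}{2}\,\tau_*^{-3/2}(\tau/\tau_*)^{d-2}.
\end{equation}
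Since $\tau_0=\sqrt c\,T\sigma(t)$, equation \eqref{rn} and Lemma~\ref{brown} give
\[
\Phi(c,T)=\sum_m\frac{\tau_0^{2m}}{m!\,(m+1)!}\,r_m(t)\sim\frac{e^{2\tau_0}}{2\sqrt\pi\,\tau_0^{3/2}}\,\cM(y),
\]
because the weights of $r_m(t)$ concentrate at $m\sim\tau_0$. Consequently,
\begin{equation}\label{Rlim}
c^\rho R(c,\tau_0)\longrightarrow\frac{\cM(y)}{\sqrt{2\pi(d-1)}\,s_0^{(d+1)/2}}\exp\Big(-\frac{3a_1}{2d-1}\Big(\frac{(d-1)y}{2}\Big)^{2/3}\Big).
\end{equation}
By \eqref{R}, all limit points of $c^\rho K(c)$ are within $\cO(s_0^{-1/3})$ of the right-hand side. So $K_\infty$ exists and equals the limit of the right-hand side as $s_0\to\infty$. For $d=2$, the classical transform of the excursion area \cite[(80)]{Ja} reads $\cM(y)=\sqrt\pi\,y\sum_i\exp(a_i(y/2)^{2/3})$, which gives $K_\infty=2^{-1/2}$.

\emph{Positivity of $K_\infty$.} Let $\bar\eps=\max_{[0,\tau_0]}\eps$, with corresponding $\bar E$ and $\bar\psi$. Entrywise, $\sqrt c\,v(\tau_0)\geq e^{-\tau_0H_{\bar\eps}}\delta_1$. By \eqref{eps-large}, $\bar\eps\sim\eps(\tau_0)$, so $\|\bar\psi-\psi_{\tau_0}\|\to0$. Also, $\tau_0\bar\eps^{2/3}$ has a limit, which is large if $s_0$ is large. We use \eqref{smooth} up to time $\bar\eps^{-2/3}$ and the spectral gap afterwards. This gives
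\[
e^{-\tau_0(H_{\bar\eps}-\bar E)}\delta_1=\bar\psi(1)\bar\psi+\eta,\qquad\|\eta\|=\cO\big(\sqrt{\bar\eps}\,\exp(-b\tau_0\bar\eps^{2/3})\big).
\]
Fix $s_0$ large enough. Then, for all large $c$, the inner product of this vector with $\chi_{\tau_0}$ is at least $\sqrt{\bar\eps}/2$. Now \eqref{lower} yields $K(c)\geq\frac b2c^{-1/2}\sqrt{\bar\eps}\,e^{-\tau_0\bar E}$, and the right-hand side is of order $c^{-\rho}$.
\end{proof}

In particular, $K(c')/K(c)\to1$ whenever $c'/c\to1$, whatever the size of $c$.

\subsection{The Bicombining Case}

\begin{proof}[Proof of \eqref{K2}]
Let $d=2$. The Pons--Batle identity \cite{PB,LLLLX} states that $\mathrm{TC}^{(2)}_{n+1,k}=(n+1)!\,a_{n,k}/(j+1)!$. Here $a_{0,0}=1$, $a_{n,k}=0$ unless $0\leq k\leq n$, and
\[
a_{n,k}=a_{n,k-1}+(2n+k-1)a_{n-1,k}\qquad(n\geq1,\ 0\leq k\leq n).
\]
Hence $Y=c\,\Phi=\sum a_{n,k}2^jc^{j+1}T^N/((j+1)!\,N!)$, and the recurrence becomes $\partial_c\partial_TY=\frac12\partial_c^2Y+2TY$. In the variables $c$ and $z=c+T$, this equation separates:
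\[
L_zY=L_cY,\qquad\text{where }L_z=\partial_z^2-4z-4^{2/3}a_1.
\]

Let $\varphi$ be the multiple of $\operatorname{Bi}(a_1+4^{1/3}z)$ that is asymptotic to $2^{-1/2}z^{-1/4}\exp(\frac43z^{3/2}+2^{1/3}a_1z^{1/2})$. Then $L\varphi=0$. By Proposition~\ref{main-pro}, as $z\to\infty$, locally uniformly in $c$,
\[
Y/\varphi(z)\longrightarrow g(c):=c\,K(c)\exp\big(-\tfrac43c^{3/2}-2^{1/3}a_1c^{1/2}\big).
\]
Take a smooth $f$ with compact support in $(0,\infty)$. Put $m(z)=\varphi(z)^{-1}\int fY\,dc$ and $I=\int g\,Lf\,dc$. Then
\[
(\varphi^2m')'=\varphi\int Y\,Lf\,dc=(I+o(1))\varphi^2,
\]
so $m'(z)=(I+o(1))/(4\sqrt z)$. Since $m$ converges, $I=0$. Thus $Lg=0$, and $g(0)=0$ forces $g$ to be a multiple of $\Ai(a_1+4^{1/3}c)$. The value $K_\infty=2^{-1/2}$ shows that the factor is $2^{2/3}\sqrt\pi$.
\end{proof}

\section{Networks with a Given Number of Reticulation Nodes}\label{range}

We extract the coefficient $p_{n,k}$ from $\Phi$ in two steps.

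\subsection{Fixing the Number of Leaves}

Given $n$ and $t>0$, define $(c,T)$ by $T^{d-1}=tc$ and $cT^2=(n/\sigma(t))^2$. Then $\tau=n$ at $u=T$.

\begin{lmm}\label{depois}
If $n\to\infty$ and $t\sqrt n\to\infty$, then
\[
P_n(t)(cT^2)^n\sim\frac{K(c)\sqrt{\lambda\eps}\;e^{2n+a_1A}}{\sqrt{\pi n}}.
\]
\end{lmm}
\begin{proof}
Since $n\geq T\sqrt c$, we have $n^{2d-1}c^{-(d+1)}\geq t^2n$. Hence $n/\tau_*\to\infty$, and Proposition~\ref{main-pro} applies. Let $Z$ take the value $m$ with probability $P_m(t)(cT^2)^m/\Phi(c,T)$.

Multiply $cT^2$ by $e^{s/\sqrt n}$, keeping $t$ fixed. Then $\tau$ is multiplied by $e^{s/(2\sqrt n)}$, while $c$, $\lambda\eps$ and $A$ are multiplied by $1+\cO(n^{-1/2})$. As $A=\cO(n^{1/3})$, we obtain $\E\,e^{s(Z-n)/\sqrt n}\to e^{s^2/4}$. Lemmas~\ref{lc} and \ref{llt} give $\mathbb P(Z=n)\sim(\pi n)^{-1/2}$.
\end{proof}

\subsection{Fixing the Number of Reticulation Nodes}

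Let $\E_t$ and $\operatorname{Var}_t$ refer to the density $\sqrt w/\sigma$ on $[0,1]$, and regard $q=ts^{d-1}/w(s)$ as a function of $s=u/T$. Set
\[
\theta(t)=\frac{2t\sigma'(t)}{\sigma(t)}=\E_tq,\qquad\vartheta(t)=t\theta'(t).
\]
Differentiation under the integral gives
\[
\vartheta=\theta(1-\theta)-\tfrac12\operatorname{Var}_tq,\qquad t\,\partial_t\operatorname{Var}_tq=2\,\E_t[(q-\theta)q(1-q)]+\tfrac12\E_t(q-\theta)^3.
\]
Both $\operatorname{Var}_tq$ and $\E_t[q(1-q)]$ are at most $\theta(1-\theta)$. Therefore,
\begin{equation}\label{var}
\tfrac12\theta(1-\theta)\leq\vartheta\leq\theta(1-\theta),\qquad t\vartheta'=\cO(\vartheta).
\end{equation}
Moreover, $\theta=\Theta(t/(1+t))$, and $\theta$ increases from $0$ to $1$.

For $0<k<n$, choose $t$ with $\theta(t)=k/n$. The corresponding $(c,T)$ is the unique solution of \eqref{saddle}. Integration by parts gives $(2+(d-1)\theta)\sigma=2\sqrt{1+t}$. This identity and its logarithmic derivative yield
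\begin{equation}\label{ident}
N=2T\sqrt{\lambda},\qquad\lambda\eps=\frac{(d-1)T^{d-1}}{N},\qquad n\vartheta(t)=V.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th-2}, (i) and (ii)]
Suppose first that $k\to\infty$ and $j\to\infty$, so that $V\to\infty$ by \eqref{var}. Let $Z$ take the value $m$ with probability $p_{n,m}t^m/P_n(t)$. Fix a real $s$ and put $t'=te^{s/\sqrt V}$. By \eqref{rn}, \eqref{var} and Taylor's formula,
\[
\E\,e^{s(Z-k)/\sqrt V}=e^{s^2/2+o(1)}\,\frac{r_n(t')}{r_n(t)}.
\]
Once we know that $r_n(t')\sim r_n(t)$, Lemmas~\ref{lc} and \ref{llt} give
\begin{equation}\label{local}
p_{n,k}\sim\frac{P_n(t)\,t^{-k}}{\sqrt{2\pi V}}.
\end{equation}

\emph{Part (ii).} Here $t\sqrt n\to\infty$. By Lemma~\ref{depois}, $r_n(t)$ is asymptotic to $K(c)\sqrt{\lambda\eps}\,e^{a_1A}$ times a factor that depends only on $n$. Passing from $t$ to $t'$ changes $c$ and $\lambda\eps$ by factors $1+o(1)$, so only $A$ needs attention. From $A=(n/\sigma)^{1/3}\int_0^1(w'/2)^{2/3}w^{-1/2}\,ds$, we find
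\[
t\,\partial_tA=\int_0^n\Big(\frac{1-q}{2}+\frac{1-\theta}{6}\Big)\eps^{2/3}\,d\tau.
\]
This is at most $A$, and $A=\cO((n\theta^2)^{1/3})$ by Lemma~\ref{epsl}. On the other hand,
\[
\int_0^n(1-q)\eps\,d\tau=\int\frac{c\,d\lambda}{2\lambda^2}\leq\frac12,\qquad\int_0^n(1-q)\,d\tau=n(1-\theta).
\]
So H\"older's inequality gives $t\,\partial_tA=\cO((n(1-\theta))^{1/3})$. Together with \eqref{var}, the two bounds show that $t\,\partial_tA=\cO(V^{1/3})$ between $t$ and $t'$. Hence $A$ changes by $\cO(V^{-1/6})$, and \eqref{local} holds. Inserting Lemma~\ref{depois} and \eqref{ident} into \eqref{local} and using \eqref{pnk} proves (ii).

\emph{Part (i).} By passing to subsequences, we may assume that $dk/\sqrt n\to y$, and that $k$ is fixed or tends to infinity. We have
\[
2\log\sigma(t)=\frac td-\mu t^2+\cO(t^3),\qquad\mu=\frac{1}{4(2d-1)}+\frac{1}{4d^2}.
\]
If $k\to\infty$, then $t=(dk/n)(1+\cO(k/n))$ and $V\sim k$. By Lemma~\ref{brown}, both $r_n(t)$ and $r_n(t')$ tend to $\cM(y)>0$. So \eqref{local} holds, and Stirling's formula turns it into
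\[
p_{n,k}\sim\frac{(n/d)^k}{k!\,n!\,(n+1)!}\,e^{-\mu d^2k^2/n}\,\cM(y).
\]
This also holds for fixed $k$. Indeed, Lemma~\ref{brown} gives $P_n(z/n)/P_n(0)\to e^{z/d}$ for all $z\geq0$, and since the coefficients are non-negative, they converge too. Finally, we use \eqref{pnk} and $N!\sim(2n)!\,(2n)^{(d-1)k}e^{(d-1)^2k^2/(4n)}$.
\end{proof}

\section{Complete Expansions}\label{exp}

We now expand in powers of $c$, writing $F=\sum_jc^jF_j$. In this section, $\lambda$, $\tau$ and $\eps$ have their values for $c=0$:
\[
\tau=\frac{2}{d+1}u^{(d+1)/2},\qquad\lambda=\Big(\frac{d+1}{2}\tau\Big)^{2\kappa},\qquad\eps=\frac\kappa\tau.
\]
Implied constants may also depend on $j$ and on the order of the expansion. Let $(Sf)(x)=f(x-1)$. By \eqref{F}, the vectors $v_j(\tau,x)=\lambda^{-x/2}e^{-2\tau}F_j(u,x)$ satisfy
\begin{equation}\label{vj}
\cL v_j=\lambda^{-1}Sv_{j-1},\qquad\cL=\partial_\tau+H+\frac\kappa\tau Q,\qquad v_{-1}=0.
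\end{equation}
Each $F_j$ is entire in $u$, with $|F_j(u,x)|\leq F_j(|u|,x)$. So $v_j$ extends analytically to $\re\tau\geq0$, $\tau\neq0$, where it decays rapidly in $x$. Moreover,
\begin{equation}\label{Psi}
\Psi_j(\tau):=\sum_np_{n,n-j}\Big(\frac{d+1}{2}\tau\Big)^{2n}=\lambda^{j+1/2}e^{2\tau}v_j(\tau,1)
\end{equation}
is an even entire function.

\subsection{Formal Solutions}

Set
\[
h=(\kappa/\tau)^{1/3},\quad y=hx,\quad\ell=\log\tau,\quad W=e^{3a_1\kappa^{2/3}\tau^{1/3}},\quad\phi_*(y)=\frac{\Ai(a_1+y)}{\Ai'(a_1)}.
\]
Then $\phi_*(0)=0$, $\phi_*'(0)=1$ and $\int_0^\infty\phi_*^2=1$. Let $\cV=\mathbb R[y]\phi_*+\mathbb R[y]\phi_*'$ and $\cD\phi=-\phi''+(y+a_1)\phi$.

\begin{lmm}\label{solve}
If $f\in\cV$ and $\int_0^\infty f\phi_*=0$, then $f=\cD\phi$ for some $\phi\in\cV$ with $\phi(0)=0$.
\end{lmm}
\begin{proof}
For polynomials $g_1,g_2$, we have
\[
\cD(g_1\phi_*+g_2\phi_*')=-(g_1''+2(y+a_1)g_2'+g_2)\phi_*-(2g_1'+g_2'')\phi_*'.
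\]
Eliminating $g_1$ leads to the map $g_2\mapsto2(y+a_1)g_2'+g_2-\frac12g_2'''$, which is triangular with non-zero diagonal. So $f=\cD\phi$ has a solution in $\cV$. Integration by parts gives $\int_0^\infty\phi_*\cD\phi=-\phi(0)$.
\end{proof}

A \emph{series of order $\mu$} is a formal sum $Wh^{1/2}\sum_{r\geq0}h^{\mu+r}\phi_r(y)$ with $\phi_r\in\cV[\ell]$. It is \emph{admissible} if all $\phi_r$ vanish at $y=0$. By Taylor's formula, $\cL$ acts on an admissible term $Wh^{\mu+1/2}\phi$ by replacing $\phi$ with
\begin{equation}\label{formal}
h^2\cD\phi+\frac{h^3}{\kappa}\Big(\partial_\ell\phi-\frac{2\mu+1}{6}\phi-\frac y3\phi'\Big)-2\sum_{i\geq2}\frac{h^{2i}}{(2i)!}\phi^{(2i)}.
\end{equation}
Similarly, $S$ replaces $\phi(y)$ with the Taylor series of $\phi(y-h)$. Admissibility makes both rules valid at $x=1$.

For every series $\mathsf f$ of order $\mu+3$, the equation $\cL\mathsf v=\mathsf f$ has an admissible solution of order $\mu$. To see this, compare powers of $h$. The equation at $h^{\mu+r+2}$ prescribes $\cD\phi_r$, and thus determines $\phi_r$ up to a term $w_r(\ell)\phi_*$. By Lemma~\ref{solve} and $\int_0^\infty y\phi_*\phi_*'=-\frac12$, the next equation is solvable provided that
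\[
w_r'-\frac{\mu+r}{3}\,w_r=\text{a polynomial in $\ell$ that is already known}.
\]
This has a polynomial solution. The degree in $\ell$ can grow only when $\mu+r=0$, and then by one.

Put $\nu=2\kappa-1=(d-3)/(d+1)$, so that $\lambda^{-1}$ is a constant multiple of $h^{3+3\nu}$. We obtain admissible series $\mathsf v_l$ of order $3l\nu$ with
\[
\cL\mathsf v_0=0,\qquad\cL\mathsf v_l=\lambda^{-1}S\mathsf v_{l-1}\quad(l\geq1).
\]
We can choose them so that the leading term of $\mathsf v_l$ is $Wh^{1/2}\phi_*\,\zeta^l/l!$, where $\zeta$ is the following antiderivative of $1/\lambda$:
\[
\zeta(\tau)=-\frac{\tau}{\nu\lambda}\quad(d\neq3),\qquad\zeta(\tau)=\frac12\log\tau\quad(d=3).
\]
The series $\mathsf v_0$ contains no logarithms. For $d\geq4$, none of the $\mathsf v_l$ do. For $d=3$, $\mathsf v_l$ has degree at most $l$ in $\ell$.

For $\mathsf v_0$, the first two equations give
\begin{equation}\label{w1}
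\phi_1=\Big(w_1-\frac{y^2}{12\kappa}\Big)\phi_*,\qquad w_1=a_1^2\Big(\frac{4}{45\kappa}-\frac{\kappa}{20}\Big),
\end{equation}
where we used $\int_0^\infty y^2\phi_*^2=8a_1^2/15$ and $\int_0^\infty\phi_*\phi_*^{(4)}=a_1^2/5$.

Let $\mathsf v_l^{[R]}$ be the sum of the first $R$ terms of $\mathsf v_l$. Every element of $\cV$ is $\cO(e^{-|y|})$ for $|\arg y|\leq\pi/6$, and $\cV$ is closed under differentiation. Hence, for any $M$ and all large $R$, the truncations satisfy their equations in $\re\tau\geq1$ up to errors of norm $\cO(|W||\tau|^{-M})$.

\subsection{Comparison with the Exact Solutions}

\begin{pro}\label{compare}
There are constants $K_0=K(0),K_1,K_2,\ldots$ such that, for all $j$ and $M$ and all large $R$,
\[
\Big\|v_j-\sum_{l=0}^jK_{j-l}\,\mathsf v_l^{[R]}\Big\|=\cO\big(|W|\,|\tau|^{-M}\big)\qquad\big(\re\tau\geq1,\ |\im\tau|\leq(\re\tau)^{3/4}\big).
\]
If $d\geq4$, all $K_j$ are positive.
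\end{pro}
\begin{proof}
We use induction on $j$, and take $M\geq2$. By \eqref{vj} and the induction hypothesis, $z=v_j-\sum_{l=1}^jK_{j-l}\mathsf v_l^{[R]}$ satisfies $\|\cL z\|=\cO(|W||\tau|^{-M})$ in the stated region.

First let $\tau$ be real, so that $\exp(-\int_1^\tau E)/W$ has a positive limit. Write $e^{\int_1^\tau E}z=\xi\psi+\eta$ with $\eta\perp\psi$. This vector is bounded. It satisfies \eqref{ineq} with $s=\tau$ and an additional term $\cO(\tau^{-M})$ in each inequality. As before, $\eta\to0$ and $\xi$ converges.

The same applies to $\mathsf v_0^{[R]}$ in place of $z$, and then the limit of $\xi$ is non-zero, because $\|\mathsf v_0^{[R]}\|\sim W$. So there is a unique $K_j$ such that $\xi\to0$ for $z-K_j\mathsf v_0^{[R]}$. It does not depend on $R$, since increasing a large $R$ changes the truncations by $o(W)$. From now on, $z$ denotes this difference.

Suppose that $\xi=\cO(\tau^{-p})$ with $0\leq p\leq M-1$. The second inequality in \eqref{ineq} gives $\|\eta\|=\cO(\tau^{-p-1/3})$. Integrating the first one from infinity then gives $\xi=\cO(\tau^{-p-1/3}+\tau^{1-M})$. After finitely many such steps, $\|z\|=\cO(W\tau^{1-M})$.

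Next let $\tau=\tau_1+i\tau_2$ with $0\leq\tau_2\leq\tau_1^{3/4}$; negative $\tau_2$ is symmetric. Here $|W(\tau)|=\Theta(W(\tau_1))$, and
\[
\partial_{\tau_2}z=-i\Big(H+\frac\kappa\tau Q\Big)z+i\cL z.
\]
Since $H$ is self-adjoint and $\re(i/\tau)\geq0$, we get $\partial_{\tau_2}\|z\|\leq\|\cL z\|$. So the bound $\cO(|W||\tau|^{1-M})$ extends to the whole region. As $M$ is arbitrary, the induction is complete.

For real $\tau$, the expansion gives $v_0(\tau,1)\sim K_0\sqrt\eps\,W$, so $K_0=K(0)$ by Proposition~\ref{main-pro}. If $d\geq4$, then $\nu>0$, and hence $v_j(\tau,1)=(K_j+o(1))\sqrt\eps\,W$. The right-hand side of \eqref{vj} is non-negative, so $v_j(\tau)\geq U(\tau,\tau_0)v_j(\tau_0)$ entrywise. All entries of $v_j(\tau_0)$ are positive. Lemma~\ref{adia} with a large $\tau_0$ therefore shows that $K_j>0$.
\end{proof}

\subsection{Extraction of Coefficients}

\begin{proof}[Proof of Theorem~\ref{Th-2}, (iii), and of Theorem~\ref{Th-1}]
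Along a ray $\arg\tau=\alpha$ with $|\alpha|\leq\pi/2$, the operator $e^{i\alpha}H+\kappa Q/|\tau|$ has non-negative real part. By \eqref{vj} and induction, $\|v_j\|=\cO(|\tau|^j)$ for $|\tau|\geq1$. Thus
\[
\Psi_j(\tau)=\cO\big(|\tau|^{3j+1}e^{2|\re\tau|}\big)\qquad(|\tau|\geq1).
\]
For large $n$, we may therefore deform Cauchy's integral into the lines $\re\tau=\pm n$. As $\Psi_j$ is even,
\[
p_{n,n-j}\Big(\frac{d+1}{2}\Big)^{2n}=\frac{1}{\pi i}\int_{n-i\infty}^{n+i\infty}\Psi_j(\tau)\,\tau^{-2n-1}\,d\tau.
\]
The part with $|\im\tau|>n^{3/4}$ is $\cO(e^{2n}n^{-2n}e^{-\sqrt n/2})$, which is negligible.

On the remaining part, we insert \eqref{Psi} and Proposition~\ref{compare}, and expand each $\phi_r(h)$ at $0$. Up to an error of arbitrarily high order, $\Psi_j$ becomes a finite linear combination of terms $e^{2\tau}W(\tau)\tau^p(\log\tau)^m$. To each of them we apply the Laplace method with $\tau=n+i\sqrt n\,\xi$. The Gaussian factor is $e^{-\xi^2}$, and the rest has an expansion in powers of $n^{-1/6}$. Odd powers come with odd functions of $\xi$ and integrate to zero. So the term contributes
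\[
\frac{e^{2n}W(n)\,n^p}{n^{2n}\sqrt{\pi n}}\Big((\log n)^m\Big(1-\frac{a_1^2\kappa^{4/3}}{4n^{1/3}}\Big)+\cdots\Big),
\]
where the dots stand for a series in $n^{-1/3}$ that starts at $n^{-2/3}$, and whose coefficients are polynomials of degree at most $m$ in $\log n$.

We now use \eqref{pnk} and Stirling's series, with $N=(d+1)n-(d-1)j$. Put
\[
\Omega=\frac{(d-1)!\,\big(\frac{d+1}{2}n\big)^{2\kappa}}{2\,((d+1)n)^{d-1}},
\]
which is a constant multiple of $n^{-(d-1)^2/(d+1)}$. With $C_d$ as in \eqref{Cd}, we obtain the complete expansion
\begin{equation}\label{final}
\TC_{n+1,n-j}\approx C_d\,G_{n+1}\,\Omega^j\sum_{l=0}^j\frac{K_{j-l}}{K_0}\,\Sigma_{j,l}.
\end{equation}
Here $\Sigma_{j,l}$ is $n^{-l\nu}$ times a series in $n^{-1/3}$, and its leading term is $\zeta(n)^l/l!$. Its coefficients are constants if $d\geq4$, and polynomials in $\log n$ otherwise, of degree at most $l$ if $d=3$.

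For $d\leq3$, the term $l=j$ dominates. We have $\Omega\,\zeta(n)=1/2$ for $d=2$ and $\Omega\,\zeta(n)=(\log n)/(16n)$ for $d=3$. For $d\geq4$, the term $l=0$ dominates, and $K_j>0$. This proves Theorem~\ref{Th-2}, (iii).

Finally, let $d\geq3$. If $d=3$, then $\Omega=1/(8n)$. If $d\geq4$, then $\Omega^jn^{-l\nu}$ is a constant multiple of $\omega_n^{j-l}n^{-(d-2)l}$. In both cases, the expansion \eqref{final} divided by $G_{n+1}$ is a series in $n^{-1/3}$ and $\omega_n$. By \cite[Lemma~3.8]{CFLWY}, $\TC_{n+1,n-j}\leq\TC_{n+1,n-j+1}/(2j)$ for $j\geq1$. Hence, for every fixed $J$,
\[
\sum_{j\geq J}\TC_{n+1,n-j}=\cO\big(\TC_{n+1,n-J}\big)=\cO\big(G_{n+1}\,\omega_n^J\big).
\]
Summing \eqref{final} over $j<J$ and replacing $n+1$ by $n$ gives the expansion in Theorem~\ref{Th-1}. The coefficient $e_{0,1}$ is the leading coefficient for $j=1$. The coefficient $e_{1,0}$ comes from $j=0$, and by \eqref{w1} it equals $w_1\kappa^{1/3}-a_1^2\kappa^{4/3}/4$, which is the stated value.
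\end{proof}

\section{Conclusion and Open Questions}\label{con}

Together with \cite{MS}, Theorem~\ref{Th-1} replaces the Theta-result \eqref{theta} by a complete expansion for every $d$. Theorem~\ref{Th-2} gives the first-order asymptotics for every $d$ and every number of reticulation nodes.

Two questions remain. First, for $d\geq3$, the function $K$, and with it the constant $C_d$, is given only as a limit. Our evaluation for $d=2$ rests on a separation of variables for which we know no analogue. Is there a closed form for $C_3$? Second, parts (i) and (ii) of Theorem~\ref{Th-2} come without error terms, because the local limit theorem we use is qualitative. A complete expansion when $k$ is proportional to $n$ might follow from a version of Proposition~\ref{compare} that is uniform in complex values of $c$.

\end{document}
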